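\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Pathwise Proof of the Inviscid LDP]{A Pathwise Proof of the Large Deviations Principle for the Inviscid Limit in 2D Bounded Domains}
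\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butori and Luongo proved that, under a Kato-type hypothesis, the two-dimensional Navier-Stokes equations with no-slip boundary conditions satisfy a uniform Laplace principle in $C([0,T];L^2)$ when viscosity and additive noise vanish together. We give a short proof of this theorem. One deterministic energy inequality yields both conditions of the weak convergence approach. The same method gives their two unconditional results, for circularly symmetric flows and for second-grade fluids, and in these cases it needs no boundary layer corrector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Inviscid Limit with No-Slip Boundary Conditions}
Let $D\subset\R^2$ be a smooth bounded domain. A viscous fluid in $D$ is at rest on $\partial D$, while an ideal fluid slides along it. This mismatch is the obstacle to proving that Navier-Stokes solutions approach Euler solutions in $C([0,T];L^2)$ as the viscosity $\eps$ tends to zero. Two kinds of results are relevant here.
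\begin{enumerate}
\item Kato \cite{Kato} showed that convergence holds exactly when the energy dissipated in a boundary strip of width $c\eps$ tends to zero.
\item No such condition is needed for circularly symmetric flows \cite{LMN}, nor for second-grade fluids whose viscosity is at most of the order of the elastic parameter \cite{LNTZ1,LNTZ2}.
\end{enumerate}

\subsection{Large Deviations in the Inviscid Limit}
Consider the stochastic Navier-Stokes equations
\begin{equation}\label{NS}
du=(\eps\Delta u-u\cdot\nabla u+\nabla p)\,dt+\sqrt\eps\,dW_t
\end{equation}
and the stochastic second-grade fluid equations
\begin{equation}\label{SG}
d(u-\eps\Delta u)=\big(\nu\Delta u-\curl(u-\eps\Delta u)\,u^\perp+\nabla p\big)\,dt+\sqrt\eps\,dW_t,
\end{equation}
both with $\dive u=0$ and $u|_{\partial D}=0$. Stochastic versions of Kato's criterion are proved in \cite{L1,WZ,GC}, and the inviscid limit of \eqref{SG} is studied in \cite{L2}. Large deviations in the inviscid limit were obtained by Bessaih and Millet \cite{BM} for free boundary conditions and by Butori and Luongo \cite{BL} for no-slip conditions. The proof in \cite{BL} is the only earlier one we know of in the no-slip case.

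That proof checks the two conditions of Budhiraja, Dupuis and Maroulas \cite{BDM} by different methods. For the first, it runs a Yudovich-type argument on the vorticity and the stream function. For the second, it removes the control by a Stokes convolution, which is estimated in fractional domain spaces. It then carries out Kato's argument with It\^o's formula, moment bounds and the Burkholder-Davis-Gundy inequality.

We replace all these steps by one deterministic estimate. Let $U$ solve the Euler equations with force $\partial_tF$. Let $u$ solve the Navier-Stokes equations with force $\partial_tg$, where $g$ is regular in space, close to $F$, and merely continuous in time. Then
\begin{equation}\label{intro}
\sup_{t\le T}\|u_t-U_t\|_{L^2}^2\le C\big(\|u_0-U_0\|_{L^2}^2+\|g-F\|^2+\eps+\kappa+\sqrt\kappa\big),
\end{equation}
where $\kappa$ is the dissipation in Kato's strip. To prove it we compare $u$ with $U+g-F$. Noise and control both cancel in the difference, and $g-F$ creates no boundary layer because it vanishes on $\partial D$. Taking $\eps=0$ in \eqref{intro} gives the first condition of \cite{BDM}. Taking $g=F+\sqrt\eps W$ gives the second. We need neither stochastic integrals nor any bound on $u$ that is uniform in $\eps$.

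Several ingredients are borrowed. The corrector and the energy method are Kato's, and we treat the convective term in the strip as in \cite{LNTZ2}. Subtracting an additive noise goes back to \cite{BT}. The closest pathwise argument is that of Wang and Zhao \cite{WZ}, who prove a Kato criterion for noise of fixed size. They apply a corrector to the Euler solution minus the noise, after splitting off a stochastic Stokes flow, and they do not consider large deviations. Comparing two systems driven by the same random control is an idea of Matoussi, Sabbagh and Zhang \cite{MSZ}. As in \cite{BL}, we quote the abstract theorem of \cite{BDM} and the well-posedness of the equations. No result proved in \cite{BL} is used.

\subsection{Plan of the Paper}
Section \ref{sec:prelim} fixes the setting and states the three theorems of \cite{BL}. The main one, Theorem \ref{thm:NS}, is proved in Section \ref{sec:kato}. Sections \ref{sec:radial} and \ref{sec:SG} treat symmetric flows and second-grade fluids. Section \ref{sec:remarks} is a complement, which shows that the Kato hypothesis need only be tested on controls with a deterministic limit.

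\section{Preliminaries and Main Results}\label{sec:prelim}

\subsection{Large Deviations Principle}
Fix $T>0$ and a filtered probability space satisfying the usual conditions. Let $W$ be a Wiener process with trace-class covariance in a separable Hilbert space $H$, and let $H_0$ be its reproducing kernel Hilbert space. The set
\[
S^N=\Big\{f\in L^2(0,T;H_0):\ \int_0^T\|f_s\|_{H_0}^2\,ds\le N\Big\}
\]
carries the weak topology, which is compact and metrizable. Let $\mathcal P_2$ be the set of predictable processes with paths a.s.\ in $L^2(0,T;H_0)$, and $\mathcal P_2^N$ the set of those with paths a.s.\ in $S^N$. The primitive of a control is denoted by the corresponding capital letter, so that $F_t=\int_0^tf_s\,ds$.

Let $\E_0$ and $(\E,d)$ be Polish spaces, and let $\G^\eps:\E_0\times C([0,T];H)\to\E$, $\eps\ge0$, be measurable maps. With $\inf\emptyset=+\infty$, put
\begin{equation}\label{rate}
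U^{x,f}=\G^0(x,F),\qquad I_x(v)=\inf\Big\{\frac12\int_0^T\|f_s\|_{H_0}^2\,ds:\ f\in L^2(0,T;H_0),\ U^{x,f}=v\Big\}.
\end{equation}

\begin{definition}
The family $\G^\eps(x,\sqrt\eps W)$ satisfies the uniform Laplace principle with rate functions $I_x$ if the following holds for every compact $\mathcal K\subset\E_0$. The sets $\bigcup_{x\in\mathcal K}\{I_x\le M\}$, $M<\infty$, are compact, and for every bounded continuous $h:\E\to\R$,
\[
\lim_{\eps\to0}\sup_{x\in\mathcal K}\Big|\eps\log\EE\, e^{-h(\G^\eps(x,\sqrt\eps W))/\eps}+\inf_{v\in\E}\{h(v)+I_x(v)\}\Big|=0.
\]
\end{definition}

We call a sequence $(\eps_n,x_n,f^n)$ \emph{admissible} if $\eps_n$ decreases strictly to $0$, $x_n$ converges in $\E_0$ to some $x$, and, for some $N$, the $f^n$ belong to $\mathcal P_2^N$ and converge in law in $S^N$ to some $f$.

\begin{theorem}[{\cite[Theorem 5]{BDM}}]\label{thm:BDM}
The uniform Laplace principle holds with the rate functions \eqref{rate} provided that:
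\begin{enumerate}
\item[(a)] $\{U^{x,f}:x\in\mathcal K,\ f\in S^N\}$ is compact for every $N$ and every compact $\mathcal K\subset\E_0$;
\item[(b)] $\G^{\eps_n}(x_n,\sqrt{\eps_n}W+F^n)\to U^{x,f}$ in law along every admissible sequence;
\item[(c)] $x\mapsto I_x(v)$ is lower semicontinuous for every $v\in\E$.
\end{enumerate}
\end{theorem}

We use it in the following form, modelled on \cite{MSZ}.

\begin{lemma}\label{lem:criterion}
Assumptions (a)--(c) follow from these two conditions.
\begin{enumerate}
\item For every $N$, the map $(x,f)\mapsto U^{x,f}$ is continuous on $\E_0\times S^N$.
\item Along every admissible sequence, $d\big(\G^{\eps_n}(x_n,\sqrt{\eps_n}W+F^n),U^{x,f^n}\big)\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition 1 gives (a). It also gives $U^{x,f^n}\to U^{x,f}$ in law, so Condition 2 gives (b). For (c), let $x_n\to x$ and $I_{x_n}(v)<M$. Choose $f^n\in S^{2M}$ with $U^{x_n,f^n}=v$. Any limit point $f\in S^{2M}$ satisfies $U^{x,f}=v$, hence $I_x(v)\le M$.
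\end{proof}

\subsection{Standard Facts on the Fluid Models}
From now on $D$ is bounded, smooth and simply connected. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(D)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial D$, let $P$ be the orthogonal projection onto $H$, and let $V=H\cap H_0^1$. The Stokes operator is $A=P\Delta$, with domain $H^2\cap V$. We set $a^\perp=(-a_2,a_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Recall that $P$ is bounded on $W^{1,4}$ and that
\[
D(A^2)\hookrightarrow H^3\cap V\hookrightarrow W^{2,4}\hookrightarrow W^{1,\infty}.
\]
The form $b(u,v,w)=\int_D(u\cdot\nabla v)\cdot w$ satisfies $b(u,v,v)=0$ for $u\in H\cap H^1$ and $v\in H^1$. Hence, for $u,Y\in H\cap H^1$,
\begin{equation}\label{cancel}
b(u,u,e)-b(Y,Y,e)=b(e,Y,e),\qquad e=u-Y.
\end{equation}
Let $\rho$ be the distance to $\partial D$ and $\Gamma_\delta=\{\rho\le\delta\}\cap D$. Fix $\delta_0>0$ so small that normal coordinates are smooth on $\Gamma_{2\delta_0}$. For $\delta\le\delta_0$, integration along the normals gives
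\begin{equation}\label{strip}
|\Gamma_\delta|\le C\delta,\qquad \|u\|_{L^2(\Gamma_\delta)}\le C\delta\|\nabla u\|_{L^2(\Gamma_\delta)}\quad\text{for }u\in V.
\end{equation}

The following assumption of \cite{BL} is in force throughout.

\begin{hypothesis}\label{hyp:noise}
$W_t=\sum_k\sigma_kW^k_t$, where the $W^k$ are at most countably many independent real Brownian motions and $\sum_k\|(-A)^\gamma\sigma_k\|^2<\infty$ for some $\gamma\ge2$.
\end{hypothesis}

Thus the paths of $W$ lie a.s.\ in
\[
X=\{g\in C([0,T];D(A^2)):\ g_0=0\},\qquad \|g\|_X=\sup_{t\le T}\|A^2g_t\|.
\]
The embedding $H_0\hookrightarrow D(A^2)$ is Hilbert-Schmidt, hence compact, and $\|F_t-F_s\|_{H_0}^2\le N|t-s|$ for $f\in S^N$. By the Arzel\`a-Ascoli theorem,
\begin{equation}\label{ascoli}
f\mapsto F\ \text{ is a homeomorphism of $S^N$ onto a compact subset of $X$.}
\end{equation}

We take $\E=C([0,T];H)$ with the supremum norm. The spaces of initial data are $\E_0^{NS}=H^3\cap H$ and $\E_0^{SG}=H^3\cap V$, with the $H^3$ norm. Since the noise is additive, the weak formulations make sense path by path.

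\begin{definition}
Let $\eps>0$ and $g\in X$. A Navier-Stokes solution with data $(y,g)$ is a function $u\in\E\cap L^2(0,T;V)$ such that, for all $t\le T$ and $\phi\in V$,
\begin{equation}\label{weakNS}
\langle u_t-y-g_t,\phi\rangle=-\int_0^t\big(\eps\langle\nabla u_s,\nabla\phi\rangle+b(u_s,u_s,\phi)\big)\,ds.
\end{equation}
A second-grade solution with data $(y,g)$ is a function $u\in\E\cap L^\infty(0,T;H^3\cap V)$ such that, for all $t\le T$,
\begin{equation}\label{weakSG}
(I-\eps A)(u_t-y)-g_t=\int_0^t\big(\nu Au_s-P(q_su_s^\perp)\big)\,ds,\qquad q=\curl(u-\eps\Delta u).
\end{equation}
\end{definition}

Equations \eqref{NS} and \eqref{SG} are well posed in these classes; see \cite{FL} and \cite{RS,L2} respectively. That is, there are measurable maps $\G^{NS,\eps}$ and $\G^{SG,\eps}$ with the following property. For $y$ in $\E_0^{NS}$, respectively $\E_0^{SG}$, and $g=\sqrt\eps W+F$ with $f\in\mathcal P_2^N$, their value at $(y,g)$ is the unique adapted process which is a.s.\ a solution with data $(y,g)$.

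For the Euler equations we use the same classical result as \cite{BL}; see \cite{Kato67,Temam75,GV}.

\begin{theorem}\label{thm:euler}
For $x\in H^3\cap H$ and $f\in S^N$ there is a unique $U\in C([0,T];W^{2,4}\cap H)$ such that
\[
U_t=x-\int_0^tP(U_s\cdot\nabla U_s)\,ds+F_t.
\]
Moreover $\sup_{t\le T}\|U_t\|_{W^{2,4}}\le C(x,N)$.
\end{theorem}

This solution defines $U^{x,f}=\G^0(x,F)$, and we set $\G^0(x,g)=0$ if $g$ is not the primitive of a control. The field $\bar U=U-F$ satisfies
\begin{equation}\label{Ubar}
\partial_t\bar U=-P(U\cdot\nabla U),\qquad \sup_{t\le T}\big(\|\bar U_t\|_{W^{2,4}}+\|\partial_t\bar U_t\|_{W^{1,4}}\big)\le C(x,N).
\end{equation}

\subsection{Main Results}
For $c>0$, the dissipation in Kato's strip is
\[
\kappa_{\eps,c}(u)=\eps\int_0^T\|\nabla u_s\|_{L^2(\Gamma_{c\eps})}^2\,ds.
\]

\begin{hypothesis}[Strong Kato Hypothesis]\label{hyp:kato}
For every admissible sequence with initial data in $\E_0^{NS}$ there is $c>0$ such that
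\[
\kappa_{\eps_n,c}\big(\G^{NS,\eps_n}(x_n,\sqrt{\eps_n}W+F^n)\big)\to0\quad\text{in probability.}
\]
\end{hypothesis}

\begin{remark}\label{rem:reading}
In \cite{BL} this is phrased on a space where the controls converge almost surely, and it is applied to Skorokhod copies of the pairs $(f^n,W)$. The law of the dissipation depends only on the law of that pair, so Hypothesis \ref{hyp:kato} is the condition used there. The wording of \cite{BL} can also be read more narrowly, as concerning only almost surely convergent controls and one fixed Wiener process. Proposition \ref{prop:narrow} covers that reading too.
\end{remark}

The next three theorems are those of \cite[Section 2.3]{BL}. In each of them the rate functions are given by \eqref{rate}.

\begin{theorem}\label{thm:NS}
Under Hypothesis \ref{hyp:kato}, the family $\G^{NS,\eps}(x,\sqrt\eps W)$, $x\in\E_0^{NS}$, satisfies the uniform Laplace principle in $C([0,T];H)$.
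\end{theorem}

\begin{theorem}\label{thm:SG}
If $\nu=O(\eps)$, the family $\G^{SG,\eps}(x,\sqrt\eps W)$, $x\in\E_0^{SG}$, satisfies the uniform Laplace principle in $C([0,T];H)$.
\end{theorem}

When $D$ is the unit disk, let $H^{RS}\subset H$ be the closed subspace of fields of the form $\xi\mapsto\alpha(|\xi|)\xi^\perp$. Give $\E_0^{RS}=H^3\cap H^{RS}$ the $H^3$ norm.

\begin{theorem}\label{thm:RS}
If $D$ is the unit disk and every $\sigma_k$ lies in $H^{RS}$, the family $\G^{NS,\eps}(x,\sqrt\eps W)$, $x\in\E_0^{RS}$, satisfies the uniform Laplace principle in $C([0,T];H)$.
\end{theorem}

Below, $C$ may depend on $D$, $T$, the $\sigma_k$, and the parameters $x,N,c,M$ fixed in each statement. It does not depend on $\eps$, $f$, $g$ or $y$.

\section{Navier-Stokes}

\subsection{Proof of Theorem \ref{thm:NS}}\label{sec:kato}
Both conditions of Lemma \ref{lem:criterion} will follow from the next estimate. We allow $\eps=0$ in it. In that case a solution with data $(y,g)$ means an Euler solution $U^{y,\tilde f}$ with $g=\tilde F$, and $\kappa_{0,c}=0$.

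\begin{proposition}\label{prop:NS}
Fix $x\in\E_0^{NS}$, $N$ and $c>0$. Let $0\le\eps\le\delta_0/c$, $y\in\E_0^{NS}$, $f\in S^N$ and $g\in X$ with $\|g-F\|_X\le1$. Every Navier-Stokes solution $u$ with data $(y,g)$ satisfies
\begin{equation}\label{main}
\|u-U^{x,f}\|_\E^2\le C\Big(\|y-x\|^2+\|g-F\|_X^2+\eps+\kappa_{\eps,c}(u)+\kappa_{\eps,c}(u)^{1/2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $U=U^{x,f}$, $\bar U=U-F$ and $\Gamma=\Gamma_{c\eps}$. Suppose first that $\eps>0$.

We recall Kato's corrector. As $D$ is simply connected, $\bar U=\nabla^\perp\psi$ with $\psi|_{\partial D}=0$. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put
\[
z=\nabla^\perp\Big(\chi\Big(\frac{\rho}{c\eps}\Big)\psi\Big).
\]
Then $\bar U-z$ is divergence free and vanishes near $\partial D$, so it lies in $V$. By \eqref{Ubar}, $\nabla\psi$, $\nabla^2\psi$ and $\nabla\partial_t\psi$ are bounded, and therefore $|\psi|+|\partial_t\psi|\le C\rho$. The product rule gives
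\begin{equation}\label{corrector}
|z|+|\partial_tz|+\eps|\nabla z|\le C\one_\Gamma.
\end{equation}
In particular $\|z\|+\|\partial_tz\|+\eps\|\nabla z\|\le C\sqrt\eps$.

Now set
\[
Y=U+g-F,\qquad e=u-Y,\qquad w=e+z=(u-g)-(\bar U-z).
\]
Both $U$ and $Y$ are bounded by $C$ in $W^{1,\infty}$. Hence the remainder
\[
r=U\cdot\nabla U-Y\cdot\nabla Y+\partial_tz\qquad\text{satisfies}\qquad\|r\|^2\le C\big(\|g-F\|_X^2+\eps\big).
\]
We have $w\in L^2(0,T;V)$. By \eqref{weakNS} and Ladyzhenskaya's inequality, $\partial_tw\in L^2(0,T;V')$. So we may test the equation for $w$ with $w$ itself \cite[Chapter III, Lemma 1.2]{Temam}. Using \eqref{weakNS}, \eqref{Ubar} and then \eqref{cancel}, we find
\begin{equation}\label{identity}
\begin{aligned}
\frac12\frac d{dt}\|w\|^2&=-\eps\langle\nabla u,\nabla w\rangle-b(u,u,w)+b(Y,Y,w)+\langle r,w\rangle\\
&=-\eps\langle\nabla u,\nabla w\rangle-b(e,Y,e)-b(u,u,z)+b(Y,Y,z)+\langle r,w\rangle.
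\end{aligned}
\end{equation}
Let $m(t)=\eps\|\nabla u_t\|_{L^2(\Gamma)}^2$. By \eqref{corrector} and \eqref{strip},
\begin{align*}
-\eps\langle\nabla u,\nabla w\rangle&=-\eps\langle\nabla u,\nabla u-\nabla Y\rangle-\eps\langle\nabla u,\nabla z\rangle\le\tfrac\eps4\|\nabla Y\|^2+C\sqrt m,\\
|b(e,Y,e)|&\le C\|e\|^2\le C(\|w\|^2+\eps),\\
|b(u,u,z)|&\le C\|u\|_{L^2(\Gamma)}\|\nabla u\|_{L^2(\Gamma)}\le Cm,\\
|b(Y,Y,z)|&\le C|\Gamma|\le C\eps.
\end{align*}
Therefore
\[
\frac d{dt}\|w\|^2\le C\big(\|w\|^2+\|g-F\|_X^2+\eps+m+\sqrt m\big).
\]
Here $\int_0^Tm\,dt=\kappa_{\eps,c}(u)$ and $\int_0^T\sqrt m\,dt\le(T\kappa_{\eps,c}(u))^{1/2}$. Since $w_0=y-x+z_0$ and $u-U=w-z+g-F$, Gr\"onwall's lemma gives \eqref{main}.

If $\eps=0$, take $z=0$. Then $w\in C^1([0,T];H)$, and \eqref{identity} holds with only the terms $-b(e,Y,e)+\langle r,w\rangle$ on the right. The conclusion follows in the same way.
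\end{proof}

\subsubsection{Condition 1}\label{sec:cond1}
Let $(x_n,f^n)\to(x,f)$ in $\E_0^{NS}\times S^N$. By \eqref{ascoli}, $F^n\to F$ in $X$. For large $n$, Proposition \ref{prop:NS} with $\eps=0$ gives
\[
\|U^{x_n,f^n}-U^{x,f}\|_\E^2\le C\big(\|x_n-x\|^2+\|F^n-F\|_X^2\big)\to0.
\]

\subsubsection{Condition 2}\label{sec:cond2}
Take an admissible sequence, and let $c$ be given by Hypothesis \ref{hyp:kato}. Put $u^n=\G^{NS,\eps_n}(x_n,\sqrt{\eps_n}W+F^n)$ and $\kappa_n=\kappa_{\eps_n,c}(u^n)$. The event $\{\sqrt{\eps_n}\|W\|_X\le1\}$ has probability tending to one. On it we apply Proposition \ref{prop:NS} to each path, with $f=f^n$ and $g=F^n+\sqrt{\eps_n}W$:
\[
\|u^n-U^{x,f^n}\|_\E^2\le C\big(\|x_n-x\|^2+\eps_n\|W\|_X^2+\eps_n+\kappa_n+\sqrt{\kappa_n}\big).
\]
The constant is deterministic, so the right-hand side tends to zero in probability. By Lemma \ref{lem:criterion} and Theorem \ref{thm:BDM}, Theorem \ref{thm:NS} is proved. \qed

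\medskip
Condition 1 concerns only the Euler equations, and $\E_0^{RS}$ and $\E_0^{SG}$ are closed subspaces of $\E_0^{NS}$. For the other two theorems it thus remains to check Condition 2.

\subsection{Flows with Circular Symmetry}\label{sec:radial}
As in \cite{LMN,BL}, symmetry makes the equations linear. We work directly with the Stokes semigroup.

\begin{proof}[Proof of Theorem \ref{thm:RS}]
A field in $H$ belongs to $H^{RS}$ exactly when its stream function is radial, that is, when the field is invariant under the action of rotations. This action commutes with $A$, so $e^{tA}$ preserves $H^{RS}$.

For $a\in H^{RS}\cap H^1$ we have $a\cdot\nabla a=-|a|^2\xi/|\xi|^2$, and $|a|$ is radial. Every $\phi\in V$ has zero flux through the circles centred at the origin, so polar coordinates give $b(a,a,\phi)=0$. By uniqueness, for $x,y\in\E_0^{RS}$ and $g=\sqrt\eps W+F$, the Euler and Navier-Stokes solutions are those of the linear equations:
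\[
U_t^{x,f}=x+F_t,\qquad u_t=e^{\eps tA}y+g_t+\eps\int_0^te^{\eps(t-s)A}Ag_s\,ds.
\]
Since $e^{tA}$ is a contraction,
\[
\|u-U^{x,f}\|_\E\le\|y-x\|+\sup_{s\le\eps T}\|e^{sA}x-x\|+\sqrt\eps\|W\|_\E+C\eps\|g\|_X.
\]
Along an admissible sequence every term tends to zero almost surely. This is Condition 2.
\end{proof}

\section{Second-Grade Fluids}\label{sec:SG}

The a priori bounds below and inequality \eqref{nonlinear} are versions of estimates in \cite{LNTZ1,LNTZ2}. The corrector used there and in \cite{L2,BL} is replaced by the trace inequality \eqref{trace}.

\begin{lemma}
Let $u\in H^3\cap V$ and $q=\curl(u-\eps\Delta u)$. For $\phi\in H\cap H^1$ and $Y\in H\cap W^{2,4}$,
\begin{align}
\|u\|_{H^3}&\le C\|\curl\Delta u\|,\label{elliptic}\\
|\langle Au,\phi\rangle|&\le C\|u\|_{H^1}^{3/4}\|u\|_{H^3}^{1/4}\|\phi\|_{H^1},\label{trace}\\
|\langle qu^\perp,Y\rangle-b(u,u,Y)|&\le C\eps\|Y\|_{W^{2,4}}\|\nabla u\|^2.\label{nonlinear}
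\end{align}
\end{lemma}

\begin{proof}
The stream function of $u$ lies in $H_0^2$ and its bilaplacian is $\curl\Delta u$. So \eqref{elliptic} is elliptic regularity for $\Delta^2$.

Inequality \eqref{trace} follows from Green's formula and
\[
\|\nabla u\|_{L^2(\partial D)}^2\le C\|u\|_{H^1}\|u\|_{H^2}\le C\|u\|_{H^1}^{3/2}\|u\|_{H^3}^{1/2}.
\]

For \eqref{nonlinear}, put $\theta=u^\perp\cdot Y$. As $u$ and $Y$ are divergence free, $\nabla^\perp\theta=u\cdot\nabla Y-Y\cdot\nabla u$. Both $\theta$ and $\nabla^\perp\theta$ vanish on $\partial D$, because $u$ vanishes there and $Y$ is tangent. Since $u\cdot\nabla u-(\curl u)u^\perp$ is a gradient, two integrations by parts give
\[
\langle qu^\perp,Y\rangle-b(u,u,Y)=-\eps\langle\curl\Delta u,\theta\rangle=-\eps\langle\nabla u,\nabla(u\cdot\nabla Y-Y\cdot\nabla u)\rangle.
\]
Second derivatives of $u$ enter only through $\sum_jb(Y,\partial_ju,\partial_ju)=0$. The other terms are at most $C\eps(\|\nabla Y\|_{L^\infty}\|\nabla u\|+\|\nabla^2Y\|_{L^4}\|u\|_{L^4})\|\nabla u\|$.
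\end{proof}

\subsection{Condition 2}
The analogue of Proposition \ref{prop:NS} has no dissipation term.

\begin{proposition}\label{prop:SG}
Fix $x\in\E_0^{SG}$, $N$ and $M$. Let $0<\eps\le1$, $0\le\nu\le M\eps$, $y\in\E_0^{SG}$ with $\|y\|_{H^3}\le M$, $f\in S^N$, and $g\in X$ with $\|g-F\|_X\le1$. Every second-grade solution $u$ with data $(y,g)$ satisfies
\[
\|u-U^{x,f}\|_\E^2\le C\big(\|y-x\|^2+\|g-F\|_X^2+\eps^{1/4}\big).
\]
\end{proposition}

\begin{proof}
Let $g^\eps=(I-\eps A)^{-1}g$. Then $\|g^\eps\|_X\le\|g\|_X\le C$, and $g^\eps-g=\eps Ag^\eps$ has $H^1$ norm at most $C\eps$. By \eqref{weakSG}, the field $a=u-g^\eps$ is Lipschitz in time with values in $D(A)$, and
\begin{equation}\label{eq:a}
(I-\eps A)\partial_ta=\nu Au-P(qu^\perp),\qquad a_0=y.
\end{equation}

\emph{Step 1: a priori bounds.} Test \eqref{eq:a} with $a$. Using $u^\perp\cdot u=0$, \eqref{nonlinear} and $b(u,u,g^\eps)=-b(u,g^\eps,u)$, we get
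\[
\frac12\frac d{dt}\big(\|a\|^2+\eps\|\nabla a\|^2\big)=-\nu\langle\nabla u,\nabla u-\nabla g^\eps\rangle+\langle qu^\perp,g^\eps\rangle\le C\big(1+\|a\|^2+\eps\|\nabla a\|^2\big).
\]
Hence $\|u\|_{H^1}\le C\eps^{-1/2}$ on $[0,T]$. Taking the curl of \eqref{eq:a}, we see that $\zeta=q-\curl g$ is a distributional solution of
\[
\partial_t\zeta+u\cdot\nabla\zeta=\frac\nu\eps(\curl u-q)-u\cdot\nabla\curl g.
\]
The right-hand side has $L^2$ norm at most $C(\|\zeta\|+\eps^{-1/2})$. The field $u\in L^\infty(0,T;W^{1,\infty})$ is divergence free and vanishes on $\partial D$, so its flow preserves $D$ and Lebesgue measure. Integrating along the flow yields
\[
\|\zeta_t\|\le\|\zeta_0\|+C\int_0^t(\|\zeta_s\|+\eps^{-1/2})\,ds.
\]
Thus $\|q\|\le C\eps^{-1/2}$, and \eqref{elliptic} gives $\|u\|_{H^3}\le C\eps^{-1}\|\curl u-q\|\le C\eps^{-3/2}$. The field $a$ obeys the same $H^1$ and $H^3$ bounds. By \eqref{trace},
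\begin{equation}\label{small}
\eps|\langle Au,\phi\rangle|+\eps|\langle Aa,\phi\rangle|\le C\eps^{1/4}\|\phi\|_{H^1},\qquad\phi\in H\cap H^1.
\end{equation}

\emph{Step 2: comparison.} Put $U=U^{x,f}$, $\bar U=U-F$, $Y=\bar U+g^\eps$ and $e=u-Y=a-\bar U$. Define
\[
J=\frac12\|e\|^2+\frac\eps2\|\nabla a\|^2+\eps\langle Aa,\bar U\rangle.
\]
Subtracting the equation in \eqref{Ubar} from \eqref{eq:a} and testing with $e$, we obtain
\[
\frac{dJ}{dt}=\eps\langle Aa,\partial_t\bar U\rangle-\nu\langle Au,Y\rangle-\nu\|\nabla u\|^2+\langle qu^\perp,Y\rangle+b(U,U,e).
\]
By \eqref{small}, the first two terms on the right and the last term of $J$ are at most $C\eps^{1/4}$ in absolute value. By \eqref{nonlinear}, we may replace $\langle qu^\perp,Y\rangle$ by $b(u,u,Y)=-b(u,u,e)$, with an error of at most $C\eps(1+\|\nabla a\|^2)$. By \eqref{cancel},
\[
b(U,U,e)-b(u,u,e)=\langle U\cdot\nabla U-Y\cdot\nabla Y,e\rangle-b(e,Y,e)\le C\big(\|e\|^2+\|Y-U\|_{H^1}^2\big).
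\]
Since $\|Y-U\|_{H^1}\le C(\|g-F\|_X+\eps)$, integration in time gives
\[
\|e_t\|^2+\eps\|\nabla a_t\|^2\le C\big(\|y-x\|^2+\|g-F\|_X^2+\eps^{1/4}\big)+C\int_0^t\big(\|e_s\|^2+\eps\|\nabla a_s\|^2\big)\,ds.
\]
We conclude by Gr\"onwall's lemma and $u-U=e+(Y-U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SG}]
Along an admissible sequence, $\|x_n\|_{H^3}$ and $\nu/\eps_n$ are bounded. Apply Proposition \ref{prop:SG} to each path with $g=F^n+\sqrt{\eps_n}W$, as in Section \ref{sec:cond2}. This gives Condition 2.
\end{proof}

\section{A Remark on the Kato Condition}\label{sec:remarks}

The three proofs are complete. We now show that Theorem \ref{thm:NS} holds under a formally weaker assumption, which is implied by either reading of the hypothesis in Remark \ref{rem:reading}. We do not address the conjecture of \cite[Section 5]{BL} that the Kato condition without controls suffices.

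\begin{proposition}\label{prop:narrow}
Theorem \ref{thm:NS} remains true if Hypothesis \ref{hyp:kato} is assumed only for admissible sequences whose controls converge almost surely, on the original probability space, to a deterministic limit.
\end{proposition}

\begin{proof}
We use the variational formula of Budhiraja and Dupuis \cite[Theorem 3]{BDM} for a multiple of an indicator function. For a Borel set $Z\subset X$, $L>0$ and $p=\PP(\sqrt\eps W\in Z)$, it reads
\begin{equation}\label{BD}
-\eps\log\big(p+(1-p)e^{-L/\eps}\big)=\inf_{\varphi\in\mathcal P_2}\EE\Big[\frac12\int_0^T\|\varphi_s\|_{H_0}^2\,ds+L\one_{\{\sqrt\eps W+\Phi\notin Z\}}\Big].
\end{equation}
Condition 1 did not use the Kato hypothesis. Suppose that Condition 2 fails for an admissible sequence, and write $G_n=\G^{NS,\eps_n}(x_n,\cdot)$. For $\eta>0$, let $Z_n$ be the set of $g\in X$ such that
\[
\|g-\Phi\|_X<\eps_n^{1/4}\quad\text{and}\quad\|G_n(g)-U^{x,\varphi}\|_\E>\eta\qquad\text{for some }\varphi\in S^N.
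\]
This set is Borel, since $\varphi$ may be restricted to a countable dense set. For some $\eta>0$ we have $\PP(\sqrt{\eps_n}W+F^n\in Z_n)\ge\eta$ along a subsequence. Take $L=(N/2+1)/\eta$. The control $f^n$ shows that the infimum in \eqref{BD} is at most $L-1$, so
\[
\PP(\sqrt{\eps_n}W\in Z_n)\ge(e^{1/\eps_n}-1)e^{-L/\eps_n}\ge\eps_n^{-1}e^{-L/\eps_n}.
\]
We can cover $Z_n$ by at most $1/\eps_n$ balls whose radii tend to zero and whose centres lie in the compact set of \eqref{ascoli}. Choose the ball carrying the largest share of this probability, and pass to a subsequence along which the centres converge. We obtain a deterministic $f\in S^N$ and $r_n\to0$ such that
\[
\PP(\sqrt{\eps_n}W\in Z_n')\ge e^{-L/\eps_n},\qquad Z_n'=\{g\in Z_n:\ \|g-F\|_X<r_n\}.
\]
By Proposition \ref{prop:NS} with $\eps=0$, for large $n$,
\begin{equation}\label{far}
\|G_n(g)-U^{x,f}\|_\E>\eta/2\qquad\text{for all }g\in Z_n'.
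\end{equation}

Now apply \eqref{BD} with $Z_n'$ and $4L$. Its left-hand side is at most $L$, so some $\varphi^n\in\mathcal P_2$ has expected cost at most $2L$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{good}
\int_0^T\|\varphi_s^n\|_{H_0}^2\,ds<8L\qquad\text{and}\qquad\sqrt{\eps_n}W+\Phi^n\in Z_n'.
\end{equation}
Let $\tilde f^n$ equal $\varphi^n$ up to the first time $t$ at which $\int_0^t\|\varphi_s^n\|_{H_0}^2\,ds=8L$ or $\|A^2(\Phi_t^n-F_t)\|=r_n+\eps_n^{1/4}$, and let it equal $f$ afterwards. Then $\tilde f^n\in\mathcal P_2^{8L+N}$ and $\|\tilde F^n-F\|_X\le r_n+\eps_n^{1/4}$. By \eqref{ascoli}, $\tilde f^n\to f$ almost surely. The weakened hypothesis and Proposition \ref{prop:NS} therefore give
\[
G_n(\sqrt{\eps_n}W+\tilde F^n)\to U^{x,f}\quad\text{in probability.}
\]
On the other hand, $\tilde f^n=\varphi^n$ whenever \eqref{good} holds and $\sqrt{\eps_n}\|W\|_X<\eps_n^{1/4}$. Hence $\sqrt{\eps_n}W+\tilde F^n\in Z_n'$ with probability at least $1/2-o(1)$. This contradicts \eqref{far}.
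\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Bensoussan and R. Temam, \emph{\'Equations stochastiques du type Navier-Stokes}, J. Funct. Anal. 13 (1973), 195--222.

\bibitem{BM} H. Bessaih and A. Millet, \emph{Large deviations and the zero viscosity limit for 2D stochastic Navier-Stokes equations with free boundary}, SIAM J. Math. Anal. 44 (2012); arXiv:1011.4351.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, \emph{Large deviations for infinite dimensional stochastic dynamical systems}, Ann. Probab. 36 (2008), 1390--1420.

\bibitem{BL} F. Butori and E. Luongo, \emph{Large deviations principle for the inviscid limit of fluid dynamic systems in 2D bounded domains}, Electron. J. Probab. 29 (2024), no. 172, 1--42. Our references are to the preprint of May 2023, arXiv:2305.11148.

\bibitem{FL} F. Flandoli and E. Luongo, \emph{Stochastic Partial Differential Equations in Fluid Mechanics}, Lecture Notes in Mathematics, Springer, 2023.

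\bibitem{GV} N. Glatt-Holtz and V. Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. 42 (2014), 80--145.

\bibitem{GC} D. Goodair and D. Crisan, \emph{The zero viscosity limit of stochastic Navier-Stokes flows}, arXiv:2305.18836.

\bibitem{Kato67} T. Kato, \emph{On classical solutions of the two-dimensional non-stationary Euler equation}, Arch. Rational Mech. Anal. 25 (1967), 188--200.

\bibitem{Kato} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations (Berkeley, 1983), Springer, 1984, 85--98.

\bibitem{LMN} M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, \emph{Vanishing viscosity limit for incompressible flow inside a rotating circle}, Phys. D 237 (2008), 1324--1333.

\bibitem{LNTZ1} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi and A. Zang, \emph{Convergence of the 2D Euler-$\alpha$ to Euler equations in the Dirichlet case: indifference to boundary layers}, Phys. D 292--293 (2015); arXiv:1403.5682.

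\bibitem{LNTZ2} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi and A. Zang, \emph{Approximation of 2D Euler equations by the second-grade fluid equations with Dirichlet boundary conditions}, J. Math. Fluid Mech. 17 (2015); arXiv:1412.6587.

\bibitem{L1} E. Luongo, \emph{Inviscid limit for stochastic Navier-Stokes equations under general initial conditions}, arXiv:2111.14189.

\bibitem{L2} E. Luongo, \emph{Inviscid limit for stochastic second-grade fluid equations}, arXiv:2207.03174.

\bibitem{MSZ} A. Matoussi, W. Sabbagh and T. Zhang, \emph{Large deviation principles of obstacle problems for quasilinear stochastic PDEs}, Appl. Math. Optim. 83 (2021); arXiv:1712.02169.

\bibitem{RS} P. A. Razafimandimby and M. Sango, \emph{Strong solution for a stochastic model of two-dimensional second grade fluids: existence, uniqueness and asymptotic behavior}, Nonlinear Anal. 75 (2012), 4251--4270.

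\bibitem{Temam75} R. Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. 20 (1975), 32--43.

\bibitem{Temam} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

\bibitem{WZ} Y.-G. Wang and M. Zhao, \emph{On Kato's conditions for the inviscid limit of the two-dimensional stochastic Navier-Stokes equation}, arXiv:2303.06578.

\end{thebibliography}

\end{document}
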